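\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\wk}{W_{\kappa}}
\newcommand{\BP}{W_{\kappa}^{\uparrow}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\Rk}{\mathcal{R}_{\kappa}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}

\title[Supremum of the local time in a drifted Brownian potential]
{A short proof of the limit law for the supremum of the local time
in a drifted Brownian potential}
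\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the diffusion in a Brownian potential with drift $-\kappa/2$, where $0<\kappa<1$.
Andreoletti, Devulder and V\'echambre proved that the supremum of its local time at time $t$,
divided by $t$, converges in law to a functional of a two-dimensional stable L\'evy process.
We give a short proof which makes no use of the valleys of the potential. It rests on an exact
formula for the annealed Laplace transform of the time at which this supremum reaches a given level.
The proof also expresses the limit law through a product of two Bessel functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the model}
Fix $0<\kappa<1$, let $W$ be a two-sided Brownian motion, and set
$\wk(x):=W(x)-\kappa x/2$ for $x\in\R$. Given $\wk$, the process $(X(t),\ t\geq0)$ is the diffusion
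started from $0$ with generator
\[
\frac12 e^{\wk(x)}\frac{\dd}{\dd x}\Big(e^{-\wk(x)}\frac{\dd}{\dd x}\Big).
\]
We work under the \emph{annealed probability} $\P$, which averages over both the potential and the
diffusion. Write $\lo(t,x)$ for the jointly continuous density of the occupation measure of $X$ on
$[0,t]$ with respect to Lebesgue measure, and
\[
\lo^*(t):=\sup_{x\in\R}\lo(t,x),\qquad t\geq0.
\]

The model goes back to \citet{Schumacher} and \citet{Brox}. For $0<\kappa<1$,
\citet{KT} showed that $X(t)$ is of order $t^\kappa$. The limit law of $\lo^*(t)$ was found by
\citet{AndDiel} for $\kappa=0$, by \citet{Dev} for $\kappa\geq1$, and by \citet*{ADV} for
$0<\kappa<1$. In this last regime the hitting times of $X$ obey no law of large numbers, so
a limit law at hitting times does not transfer directly to a fixed time.

The proof in \citet{ADV} builds on the localization estimates of \citet{AndDev}. The potential is cut
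into valleys, their contributions are approximated by independent variables, and what happens
between them is shown to be negligible. A functional limit theorem is then combined with a separate
study of the valley occupied at time $t$. \citet{Vech} extends this method to spectrally negative
L\'evy potentials. We know of no proof along other lines. The purpose of the present paper is to
replace all of these steps by an exact computation.

\subsection{Results}
Let $\BP$ be the diffusion on $\R_+$ started from $0$ with generator
$\frac12\frac{\dd^2}{\dd x^2}+\frac\kappa2\coth(\frac{\kappa x}2)\frac{\dd}{\dd x}$,
that is, $\wk$ conditioned in Doob's sense to stay positive. Let $\Rk$ be the sum of two independent
copies of $\int_0^\infty e^{-\BP(s)}\dd s$. Given a constant $\mathcal C>0$, consider the measure $\nu$
on $(0,\infty)^2$ such that, for $x,y>0$,
\begin{equation}\label{eqNu}
\nu\big([x,\infty)\times[y,\infty)\big)
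=\frac{\mathcal C}{y^\kappa}\,\E\big[(\Rk)^\kappa\un_{\Rk\leq y/x}\big]
+\frac{\mathcal C}{x^\kappa}\,\P(\Rk>y/x).
\end{equation}
Let $(\Y_1,\Y_2)$ be the pure jump L\'evy process with L\'evy measure $\nu$, and write $\Delta\Y_i(s)$
for the jump of $\Y_i$ at time $s$. The stable subordinator $\Y_2$ almost surely jumps at time
$\rho:=\inf\{s\geq0,\ \Y_2(s)>1\}$ \citep[Section III.2]{Bertoin}, so we may define
\[
\I_1:=\sup_{s<\rho}\Delta\Y_1(s),\qquad
\I_2:=\big(1-\Y_2(\rho^-)\big)\frac{\Delta\Y_1(\rho)}{\Delta\Y_2(\rho)},\qquad
\I:=\max(\I_1,\I_2).
\]
Changing $\mathcal C$ amounts to a linear time change, which leaves these variables unchanged.

\begin{theorem}\label{thMain}
\textup{\citep[Theorem 1.3]{ADV}}
For $0<\kappa<1$, the ratio $\lo^*(t)/t$ converges in law to $\I$ under $\P$ as $t\to+\infty$.
\end{theorem}

We prove it by studying the inverse of $\lo^*$,
\[
\theta(a):=\inf\{t\geq0,\ \lo^*(t)\geq a\},\qquad a>0.
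\]
From now on $\lambda>0$ is fixed, and the index $k$ stands for $\kappa$ or $-\kappa$. Let
\begin{equation}\label{eqF}
F_k(r):=\sum_{n\geq0}\frac{(2\lambda r)^n}{n!\,(1+k)(2+k)\cdots(n+k)},\qquad r\geq0.
\end{equation}
Theorem \ref{thMain} follows from the next two statements.

\begin{proposition}\label{propTheta}
As $a\to+\infty$,
\[
\E\big[e^{-\lambda\theta(a)/a}\big]\longrightarrow\frac1{F_\kappa(1)F_{-\kappa}(1)}.
\]
\end{proposition}

\begin{proposition}\label{propI}
Almost surely $0<\I<\infty$, and
\[
\E\big[e^{-\lambda/\I}\big]=\frac1{F_\kappa(1)F_{-\kappa}(1)}.
\]
\end{proposition}

In terms of the modified Bessel function $I_k$, we have
$F_k(1)=\Gamma(1+k)(2\lambda)^{-k/2}I_k(2\sqrt{2\lambda})$. Hence
\[
\E\big[e^{-\lambda/\I}\big]
=\frac{\sin(\pi\kappa)}{\pi\kappa\,I_\kappa(2\sqrt{2\lambda})\,I_{-\kappa}(2\sqrt{2\lambda})},
\]
a formula that we have not found in the literature.

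Here is the idea behind Proposition \ref{propTheta}. The time $t$ is the area under the profile
$\lo(t,\cdot)$, and $\lo^*(t)$ is its height. An integral over $t$ can be rewritten as an integral
over the position of $X$ and the local time at that position. Once these two are fixed, the profile
is, under the annealed probability, a diffusion in the space variable. Its area and height are
therefore governed by ordinary differential equations. One integration by parts then gives
$\E[e^{-\lambda\theta(a)/a}]$ exactly, for every $a$ (Proposition \ref{propExact}).

Several ingredients are borrowed. For Brownian motion without potential, the supremum of the local
time is classically studied by a Laplace transform in time, based on the theorem of \citet{Ray}; see
\citet{Borodin} and \citet{CF}. For the decomposition of the time integral along inverse local
times, see \citet{Leuridan}. The diffusions of Section \ref{secProfile} are continuous versions of
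the branching processes of \citet{KKS}. The one with immigration was used by \citet{Singh} for the
hitting times of $X$, and by \citet{Vech} for $\lo^*$ when $\kappa>1$. The one without immigration is
studied by \citet{BH}. Finally, stopping a subordinator at its first large jump, as we do for
Proposition \ref{propI}, is a standard device for longest excursions \citep[see][]{PY}, and related
functionals of the present model appear in \citet{VechAS}.
We do not address the further results of \citet{ADV} on the valleys and the favorite site.

\emph{Section \ref{secProfile}} describes the local time profile.
\emph{Section \ref{secExact}} contains the exact formula and its limit.
\emph{Section \ref{secLimit}} identifies the law of $\I$ and concludes.
The \emph{Appendix} computes the Laplace transform of $\Rk$. Apart from the construction of $X$
recalled below, no result on processes in random environment is used.

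\subsection{Notation}
Let $A(x):=\int_0^xe^{\wk(y)}\dd y$. Let $B$ be a Brownian motion independent of $\wk$, with local
time $\lo_B$, and let $\zeta$ be its hitting time of $A(+\infty)<\infty$. The clock
\[
T(s):=\int_0^se^{-2\wk(A^{-1}(B(r)))}\dd r=\int_\R e^{-\wk(x)}\lo_B(s,A(x))\,\dd x
\]
is an increasing bijection from $[0,\zeta)$ onto $[0,\infty)$. The usual construction of $X$
\citep{Brox,Shi} is $X(T(s))=A^{-1}(B(s))$, and it gives
\begin{equation}\label{eqLoc}
\lo(T(s),x)=e^{-\wk(x)}\lo_B(s,A(x)),\qquad s<\zeta,\ x\in\R.
\end{equation}
The process $\lo^*$ is continuous and nondecreasing, so $\{\lo^*(t)\geq a\}=\{\theta(a)\leq t\}$.

The function $F_k$ is increasing and $F_k(0)=1$. Termwise differentiation shows that $F_k(r)$ and
$r^{-k}F_{-k}(r)$ both solve
\begin{equation}\label{eqODE}
\big(r^{1+k}f'(r)\big)'=2\lambda r^kf(r),\qquad r>0.
\end{equation}
Their Wronskian multiplied by $r^{1+k}$ is thus constant. Evaluating it as $r\to0$, we get
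\begin{equation}\label{eqWr}
\frac{\dd}{\dd r}\bigg(\frac{r^{-k}F_{-k}(r)}{F_k(r)}\bigg)=-\frac{k}{r^{1+k}F_k(r)^2}.
\end{equation}
In particular, for every $b>0$,
\begin{equation}\label{eqSecond}
r\mapsto F_k(r)\int_r^b\frac{\dd s}{s^{1+k}F_k(s)^2}\quad\text{solves \eqref{eqODE}.}
\end{equation}
In Sections \ref{secProfile} and \ref{secExact}, local times are measured in units of $a$, and we set
\[
\e:=4/a,\qquad p=p(z):=z+\e.
\]

\section{The local time as a diffusion in the space variable}\label{secProfile}

\subsection{Ray--Knight theorem and auxiliary diffusions}
A squared Bessel process of dimension $\delta$ is a nonnegative solution of
$\dd Q=2\sqrt Q\,\dd\beta+\delta\,\dd y$, where $\beta$ is a Brownian motion.

\begin{fact}\label{factRK}
Let $b>0$, $r>0$ and $\sigma:=\inf\{s\geq0,\ \lo_B(s,b)>r\}$. The processes
$(\lo_B(\sigma,b+y),\ y\geq0)$ and $(\lo_B(\sigma,b-y),\ y\geq0)$ are independent squared Bessel
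processes started from $r$. The first has dimension $0$. The second has dimension $2$ on $[0,b]$ and
dimension $0$ afterwards.
\end{fact}

This combines the two classical Ray--Knight theorems, applied to $B$ before and after it hits $b$,
through the additivity of squared Bessel processes \citep[see][Chapter XI]{RY}.

Let $\delta\in\{0,2\}$ and $z\geq0$. Let $U$ be a Brownian motion with drift $-k/2$, started from $0$
and independent of $\beta$, and let $Y\geq0$ solve
\begin{equation}\label{eqY}
\dd Y=\sqrt{\e e^UY}\,\dd\beta+\frac{\delta\e}4e^U\dd y,\qquad Y(0)=z.
\end{equation}
By It\^o's formula, $Z:=e^{-U}Y$ satisfies
\begin{equation}\label{eqZ}
\dd Z=\sqrt{\e Z}\,\dd\beta-Z\,\dd U+\Big(\frac{\delta\e}4+\frac Z2\Big)\dd y,\qquad Z(0)=z.
\end{equation}
Both equations have unique strong solutions, by the Yamada--Watanabe criterion. So $Z$ is a
diffusion on $\R_+$ with generator
$\G_k^\delta f=\frac12zpf''+\big(\frac{\delta\e}4+\frac{1+k}2z\big)f'$, that is,
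\begin{equation}\label{eqGen}
\G_k^0f=\tfrac12\,zp^{-k}\big(p^{1+k}f'\big)',\qquad
\G_k^2f=\tfrac12\,p^{1-k}\big(zp^kf'\big)'.
\end{equation}
We write $\mathbf E_z^{\delta,k}$ for the corresponding expectation. With
$\tau:=\inf\{y\geq0,\ Z(y)=1\}$ and $D(y):=\exp(-\lambda\int_0^yZ(s)\dd s)$, define for $z\in[0,1]$
\[
u_k(z):=\mathbf E_z^{0,k}\big[D(\infty)\un_{\tau=\infty}\big],\qquad
w_k(z):=\mathbf E_z^{2,k}\bigg[\int_0^\tau D(y)\,u_k(Z(y))\,\dd y\bigg].
\]

\subsection{Decomposition according to the position of $X$}

\begin{lemma}\label{lemDec}
For every $a>0$,
\[
1-\E\big[e^{-\lambda\theta(a)/a}\big]=\lambda\sum_{k=\pm\kappa}\int_0^1u_k(z)\,w_{-k}(z)\,\dd z.
\]
\end{lemma}

\begin{proof}
For $s\geq0$ and $x\in\R$, let $\Lambda_s(x):=a^{-1}e^{-\wk(x)}\lo_B(s,A(x))$ and
\[
\Psi(s):=\exp\Big(-\lambda\int_\R\Lambda_s(y)\,\dd y\Big)\,
\un_{\{\Lambda_s(y)<1\text{ for all }y\in\R\}}.
\]
For $s<\zeta$ we have $\int_\R\Lambda_s(x)\dd x=T(s)/a$, and
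$\Psi(s)=e^{-\lambda T(s)/a}\un_{T(s)<\theta(a)}$ by \eqref{eqLoc}. For $s\geq\zeta$ the integral of
$\Lambda_s$ is infinite, so $\Psi(s)=0$. Therefore, with
$\sigma(z,x):=\inf\{s\geq0,\ \Lambda_s(x)>z\}$,
\begin{equation}\label{eqOcc}
\begin{split}
\frac{1-e^{-\lambda\theta(a)/a}}\lambda=\int_0^\zeta\Psi(s)\,\frac{\dd T(s)}a
&=\int_\R\dd x\int_0^\infty\Psi(s)\,\dd_s\Lambda_s(x)\\
&=\int_\R\dd x\int_0^1\Psi(\sigma(z,x))\,\dd z.
\end{split}
\end{equation}
The last step is the change of variables $z=\Lambda_s(x)$; the values $z\geq1$ contribute nothing.

Fix $x>0$ and $z\in(0,1)$. For $y\geq0$, set
\[
U^\pm(y):=\wk(x\pm y)-\wk(x),\qquad Z^\pm(y):=\Lambda_{\sigma(z,x)}(x\pm y).
\]
Conditionally on $\wk$, apply Fact \ref{factRK} with $b=A(x)$ and $r=aze^{\wk(x)}$, and call $Q^+$ and
$Q^-$ the two processes it provides. Then
\[
Y^\pm(y):=e^{U^\pm(y)}Z^\pm(y)
=\frac{e^{-\wk(x)}}a\,Q^\pm\Big(e^{\wk(x)}\int_0^ye^{U^\pm(s)}\dd s\Big).
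\]
Given $\wk$, this time change is deterministic. Hence $Y^+$ and $Y^-$ are conditionally independent,
and $Y^\pm$ has the law of the solution of \eqref{eqY} given $U=U^\pm$. Here $\delta=0$ for $Y^+$,
while for $Y^-$ we have $\delta=2$ on $[0,x]$ and $\delta=0$ afterwards.

Now $U^+$ and $U^-$ are independent Brownian motions, with drifts $-\kappa/2$ and $\kappa/2$.
So under $\P$ the processes $Z^+$ and $Z^-$ are independent, and both start from $z$. The first has
generator $\G^0_\kappa$. The second has generator $\G^2_{-\kappa}$ on $[0,x]$ and $\G^0_{-\kappa}$
afterwards. Splitting $\Psi$ along these three pieces and using the Markov property of $Z^-$ at
time $x$, we obtain
\[
\E\big[\Psi(\sigma(z,x))\big]
=u_\kappa(z)\,\mathbf E_z^{2,-\kappa}\big[\un_{x<\tau}\,D(x)\,u_{-\kappa}(Z(x))\big].
\]
The integral of this over $x>0$ is $u_\kappa(z)w_{-\kappa}(z)$. For $x<0$, Fact \ref{factRK} applies
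to $-B$, and the piece with $\delta=2$ now belongs to $Z^+$. So the integral over $x<0$ is
$u_{-\kappa}(z)w_\kappa(z)$. Taking expectations in \eqref{eqOcc} completes the proof.
\end{proof}

\section{Laplace transform of $\theta(a)$}\label{secExact}

\subsection{Two Feynman--Kac formulas}
Consider the probability measure on $[0,1]$
\[
\mu_k(\dd z):=\frac1{N_k}\,\frac{\dd z}{p^{1+k}F_k(p)^2},\qquad\text{where}\quad
N_k:=\int_0^1\frac{\dd z}{p^{1+k}F_k(p)^2}.
\]

\begin{lemma}\label{lemU}
For $z\in[0,1]$,
\begin{equation}\label{eqU}
u_k(z)=\frac{F_k(z+\e)}{F_k(\e)}\,\mu_k([z,1]).
\end{equation}
This function is smooth, with $u_k(0)=1$, $u_k(1)=0$ and $(p^{1+k}u_k')'=2\lambda p^ku_k$.
\end{lemma}

\begin{proof}
Call $u$ the right-hand side of \eqref{eqU}. It has the stated properties by \eqref{eqSecond}, so
$\G_k^0u=\lambda zu$. Thus, for $\delta=0$, the process $D(y\wedge\tau)u(Z(y\wedge\tau))$ is a bounded
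martingale. It suffices to check that its almost sure limit is $D(\infty)\un_{\tau=\infty}$. Both
vanish if $\tau<\infty$ or $D(\infty)=0$. Otherwise $\int_0^\infty Z(y)\dd y<\infty$, so $Z$ tends to
$0$ along a sequence of times going to infinity, and the limit is $D(\infty)u(0)=D(\infty)$.
\end{proof}

For $w_k$, the differential equation will be enough. Let $\A_kf:=\G_k^2f-\lambda zf$.

\begin{lemma}\label{lemW}
\textup{\textbf{(i)}} There is $h_k\in C^2[0,1]$ such that $\A_kh_k=0$ and $1\leq h_k\leq F_{-\kappa}$ on
$[0,1]$. Moreover $h_{-\kappa}(1)\to F_{-\kappa}(1)$ as $\e\to0$.

\noindent\textup{\textbf{(ii)}} We have $w_k\in C^2[0,1]$, $\A_kw_k=-u_k$ and $w_k(1)=0$.
\end{lemma}

\begin{proof}
For $f$ continuous on $[0,1]$, let
\[
S_kf(z):=\int_0^z\frac{2\,\dd r}{r\,p(r)^k}\int_0^rp(s)^{k-1}f(s)\,\dd s.
\]
Since $(S_kf)'(z)=2p(z)^{-k}\int_0^1(p^{k-1}f)(sz)\dd s$, the operator $S_k$ maps $C^n[0,1]$ into
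$C^{n+1}[0,1]$. By \eqref{eqGen}, $\G_k^2S_kf=f$. Let $K_kf:=S_k(\lambda zf)$, that is,
\[
K_kf(z)=2\lambda\int_0^z\frac{\dd r}r\int_0^r
\bigg[\frac s{s+\e}\Big(\frac{s+\e}{r+\e}\Big)^k\bigg]f(s)\,\dd s.
\]
The square bracket lies between $0$ and $(r/s)^\kappa$, and for $k=-\kappa$ it tends to $(r/s)^\kappa$
as $\e\to0$. Let $\overline K$ be the operator obtained by replacing it with $(r/s)^\kappa$. This
operator sends $z^n$ to $2\lambda z^{n+1}/[(n+1)(n+1-\kappa)]$, so
$\sum_{n\geq0}\overline K{}^n1=F_{-\kappa}$.

Consequently, for $f\in C^2[0,1]$, the series $g:=\sum_{n\geq0}K_k^nf$ converges uniformly and
$g=f+K_kg$. This equation shows successively that $g$ is $C^1$, that it is $C^2$, and that
$\A_kg=\G_k^2f$. For $f=1$ we get a function $h_k$ as in (i), the limit of $h_{-\kappa}(1)$ following
by dominated convergence.

For $f=S_ku_k$ we get $\A_kg=u_k$. Then $w:=g(1)h_k/h_k(1)-g$ satisfies $\A_kw=-u_k$ and $w(1)=0$,
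and It\^o's formula gives
\[
w(z)=\mathbf E_z^{2,k}\bigg[D(y\wedge\tau)\,w(Z(y\wedge\tau))
+\int_0^{y\wedge\tau}D(s)\,u_k(Z(s))\,\dd s\bigg].
\]
When $\delta=2$ the drift of $Z$ is at least $\e/2$, so $\mathbf E_z^{2,k}[\tau]\leq2/\e$.
Letting $y\to+\infty$ yields $w=w_k$.
\end{proof}

\subsection{The exact formula}

\begin{proposition}\label{propExact}
Let $\Phi_k(z):=F_k(z+\e)^2\,h_{-k}(z)\,u_{-k}(z)$. For every $a>0$,
\begin{equation}\label{eqExact}
\E\big[e^{-\lambda\theta(a)/a}\big]
=\sum_{k=\pm\kappa}\frac1{F_k(\e)\,F_k(1+\e)\,h_{-k}(1)}\int_0^1\Phi_k\,\dd\mu_k.
\end{equation}
\end{proposition}

\begin{proof}
Let $v_k:=p^{1+k}u_k'$. By Lemma \ref{lemU}, $v_k'=2\lambda p^ku_k$. Hence \eqref{eqGen} gives the key
identity
\[
\A_{-k}v_k=\lambda p^{1+k}(zu_k)'-\lambda zp^{1+k}u_k'=\lambda p^{1+k}u_k.
\]
The function $f:=v_k-v_k(1)h_{-k}/h_{-k}(1)$ has the same image under $\A_{-k}$, and $f(1)=0$.
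By \eqref{eqGen} again, $\A_{-k}$ is symmetric with respect to $p^{-1-k}\dd z$ on the functions of
$C^2[0,1]$ that vanish at $1$; the factor $z$ removes the boundary term at $0$. Using
Lemma \ref{lemW} (ii), we get
\begin{align*}
\lambda\int_0^1u_kw_{-k}\,\dd z
&=\int_0^1(\A_{-k}f)\,w_{-k}\,\frac{\dd z}{p^{1+k}}
=-\int_0^1f\,u_{-k}\,\frac{\dd z}{p^{1+k}}\\
&=-\int_0^1u_k'u_{-k}\,\dd z+\frac{N_kv_k(1)}{h_{-k}(1)}\int_0^1\Phi_k\,\dd\mu_k.
\end{align*}
When we sum over $k=\pm\kappa$, the first terms add up to $-\int_0^1(u_\kappa u_{-\kappa})'\dd z=1$.
Also, $N_kv_k(1)=-1/[F_k(\e)F_k(1+\e)]$ by \eqref{eqU}. Lemma \ref{lemDec} now gives \eqref{eqExact}.
\end{proof}

\subsection{Proof of Proposition \ref{propTheta}}
We let $\e\to0$ in \eqref{eqExact}. For $\e\leq1$ we have $1\leq F_k(p)\leq F_k(2)$ on $[0,1]$.
Hence the functions $\Phi_k$ are bounded uniformly in $\e$, $N_\kappa\to+\infty$, and $N_{-\kappa}$
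stays bounded away from $0$. It follows that, for a constant $C$ independent of $\e$,
\begin{equation}\label{eqMu}
\mu_\kappa([z,1])\to0\quad\text{for each }z\in(0,1],\qquad
\mu_{-\kappa}(\dd z)\leq Cz^{\kappa-1}\dd z.
\end{equation}

Consider first $k=-\kappa$. By \eqref{eqU} and \eqref{eqMu}, $u_\kappa$ tends to $0$ pointwise on
$(0,1]$, and so does $\Phi_{-\kappa}$. Thus $\int\Phi_{-\kappa}\dd\mu_{-\kappa}\to0$ by dominated
convergence. The factor in front of this integral is at most $1$.

Consider now $k=\kappa$. We have $\mu_{-\kappa}([z,1])\geq1-Cz^\kappa/\kappa$ and
$1\leq h_{-\kappa}(z)\leq F_{-\kappa}(z)$, so $\Phi_\kappa(z)\to1$ as $(z,\e)\to(0,0)$. Since
$\mu_\kappa$ concentrates at $0$ by \eqref{eqMu}, we get $\int\Phi_\kappa\dd\mu_\kappa\to1$.
By Lemma \ref{lemW} (i), the factor in front tends to $1/[F_\kappa(1)F_{-\kappa}(1)]$.
\qed

\section{Identification of the limit law}\label{secLimit}

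\subsection{Proof of Proposition \ref{propI}}
We use the formula $\E[e^{-\lambda r\Rk}]=F_\kappa(r)^{-2}$ of Lemma \ref{lemR} below.
The right-hand side of \eqref{eqNu} equals $\mathcal C\,\E[\max(x,y/\Rk)^{-\kappa}]$. So the jumps of
$(\Y_1,\Y_2)$ can be written $(\ell,\ell R)$, where the triples $(s,\ell,R)$, with $s$ the time of the
jump, form a Poisson point process with intensity
\[
\dd s\otimes\mathcal C\kappa\,\ell^{-1-\kappa}\dd\ell\otimes\P(\Rk\in\dd R).
\]
Fix $\alpha>0$. Let $(\xi,\ell_\xi,R_\xi)$ be the first point with $\ell>\alpha$, and let
\[
\Theta_\alpha:=R_\xi+\Y_2(\xi^-)/\alpha\in(0,\infty).
\]
We claim that almost surely, $\I>\alpha$ if and only if $\alpha\Theta_\alpha<1$. There are three cases.
\begin{itemize}
\item If $\xi<\rho$, then $\I_1>\alpha$ and $\alpha\Theta_\alpha<\Y_2(\xi)\leq1$.
\item If $\xi=\rho$, then $\I_1\leq\alpha$, and $\I_2=(1-\Y_2(\xi^-))/R_\xi$ exceeds $\alpha$ exactly
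when $\alpha\Theta_\alpha<1$.
\item If $\xi>\rho$, then $\I_1\leq\alpha$, $\I_2\leq\Delta\Y_1(\rho)\leq\alpha$ and
$\alpha\Theta_\alpha\geq\Y_2(\rho)\geq1$.
\end{itemize}

The time $\xi$ is exponential with rate $\mathcal C\alpha^{-\kappa}$, and $R_\xi$ has the law of $\Rk$.
These two variables and the set of points with $\ell\leq\alpha$ are independent. The exponential
formula for Poisson processes and the substitution $\ell=\alpha r$ therefore give
\[
\E\big[e^{-\lambda\Theta_\alpha}\big]
=\frac{F_\kappa(1)^{-2}}{1+\int_0^1\kappa r^{-1-\kappa}\big(1-F_\kappa(r)^{-2}\big)\dd r}.
\]
By \eqref{eqWr}, the integrand is the derivative of $r^{-\kappa}\big(F_{-\kappa}(r)/F_\kappa(r)-1\big)$,
which is $O(r^{1-\kappa})$ as $r\to0$. So the denominator equals $F_{-\kappa}(1)/F_\kappa(1)$, and
\[
\E\big[e^{-\lambda\Theta_\alpha}\big]=\frac1{F_\kappa(1)F_{-\kappa}(1)}.
\]
As $\lambda$ is arbitrary, the law of $\Theta_\alpha$ does not depend on $\alpha$. The claim then
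gives $\P(\I>\alpha)=\P(1/\Theta_1>\alpha)$ for all $\alpha>0$. Thus $1/\I$ has the law of $\Theta_1$.
\qed

\subsection{Supremum of the local time (proof of Theorem \ref{thMain})}
Propositions \ref{propTheta} and \ref{propI} hold for every $\lambda>0$. By the continuity theorem
for Laplace transforms, $\theta(a)/a$ converges in law to $1/\I$ as $a\to+\infty$. Hence, for every
$\alpha>0$ that is not an atom of $\I$,
\[
\P\Big(\frac{\lo^*(t)}t\geq\alpha\Big)
=\P\Big(\frac{\theta(\alpha t)}{\alpha t}\leq\frac1\alpha\Big)
\underset{t\to+\infty}{\longrightarrow}\P(\I\geq\alpha),
\]
which is the required convergence.
\qed

\section{Appendix}

The following formula is known \citep[see][Lemma 4.2]{AndDev}. We include a proof, which only needs
\eqref{eqSecond}. It shows in particular that $\Rk$ has a finite mean, so that \eqref{eqNu} does
define a L\'evy measure.

\begin{lemma}\label{lemR}
For $r>0$, $\E[e^{-\lambda r\Rk}]=F_\kappa(r)^{-2}$.
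\end{lemma}

\begin{proof}
Both sides depend only on $\lambda r$, so we take $r=1$. For $x>0$, let
\[
g(x):=F_\kappa(e^{-x})\int_{e^{-x}}^1\frac{\dd s}{s^{1+\kappa}F_\kappa(s)^2},\qquad
g_0(x):=\int_{e^{-x}}^1\frac{\dd s}{s^{1+\kappa}}=\frac{e^{\kappa x}-1}\kappa.
\]
By \eqref{eqSecond}, $g''-\kappa g'=2\lambda e^{-x}g$. Also $g_0''-\kappa g_0'=0$ and
$g_0'/g_0-\frac\kappa2=\frac\kappa2\coth(\frac{\kappa x}2)$. So $\psi:=g/g_0$ satisfies
\[
\frac12\psi''+\frac\kappa2\coth\Big(\frac{\kappa x}2\Big)\psi'=\lambda e^{-x}\psi.
\]
Moreover, $\psi(x)/F_\kappa(e^{-x})$ is the average of $F_\kappa^{-2}$ over $[e^{-x},1]$ for the weight
$s^{-1-\kappa}$, which is not integrable at $0$. Hence $\psi$ is bounded, $\psi(0^+)=1/F_\kappa(1)$ and
$\psi(+\infty)=1$.

The process $\BP$ is distributed as the norm of a three-dimensional Brownian motion with a drift of
length $\kappa/2$ \citep{RP}, so it is positive at positive times and tends to $+\infty$. By It\^o's
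formula,
\[
\psi\big(\BP(y)\big)\exp\Big(-\lambda\int_0^ye^{-\BP(s)}\dd s\Big),\qquad y>0,
\]
is a bounded martingale. Comparing its expectations as $y\to0$ and $y\to+\infty$ gives
$\E\big[\exp\big(-\lambda\int_0^\infty e^{-\BP(s)}\dd s\big)\big]=1/F_\kappa(1)$.
Squaring proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andreoletti and Devulder(2015)]{AndDev}
P. Andreoletti and A. Devulder. Localization and number of visited valleys for a transient diffusion
in random environment. \emph{Electron. J. Probab.} \textbf{20} (2015).

\bibitem[Andreoletti et~al.(2016)Andreoletti, Devulder and V\'echambre]{ADV}
P. Andreoletti, A. Devulder and G. V\'echambre. Renewal structure and local time for diffusions in
random environment. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{13} (2016). arXiv:1506.02895.

\bibitem[Andreoletti and Diel(2011)]{AndDiel}
P. Andreoletti and R. Diel. Limit law of the local time for Brox's diffusion.
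\emph{J. Theoret. Probab.} \textbf{24}, 634--656 (2011).

\bibitem[Bertoin(1996)]{Bertoin}
J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press (1996).

\bibitem[B\"oinghoff and Hutzenthaler(2012)]{BH}
C. B\"oinghoff and M. Hutzenthaler. Branching diffusions in random environment.
\emph{Markov Process. Related Fields} \textbf{18} (2012). arXiv:1107.2773.

\bibitem[Borodin(1989)]{Borodin}
A. N. Borodin. Brownian local time. \emph{Russian Math. Surveys} \textbf{44} (2), 1--51 (1989).

\bibitem[Brox(1986)]{Brox}
Th. Brox. A one-dimensional diffusion process in a Wiener medium.
\emph{Ann. Probab.} \textbf{14}, 1206--1218 (1986).

\bibitem[Cs\'aki and F\"oldes(1986)]{CF}
E. Cs\'aki and A. F\"oldes. How small are the increments of the local time of a Wiener process?
\emph{Ann. Probab.} \textbf{14}, 533--546 (1986).

\bibitem[Devulder(2016)]{Dev}
A. Devulder. The maximum of the local time of a diffusion process in a drifted Brownian potential.
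In \emph{S\'eminaire de Probabilit\'es XLVIII}. Springer (2016). arXiv:math/0604078.

\bibitem[Kawazu and Tanaka(1997)]{KT}
K. Kawazu and H. Tanaka. A diffusion process in a Brownian environment with drift.
\emph{J. Math. Soc. Japan} \textbf{49}, 189--211 (1997).

\bibitem[Kesten et~al.(1975)]{KKS}
H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment.
\emph{Compositio Math.} \textbf{30}, 145--168 (1975).

\bibitem[Leuridan(1998)]{Leuridan}
C. Leuridan. Le th\'eor\`eme de Ray-Knight \`a temps fixe.
In \emph{S\'eminaire de Probabilit\'es XXXII}, 376--396. Springer (1998).

\bibitem[Pitman and Yor(1997)]{PY}
J. Pitman and M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable
subordinator. \emph{Ann. Probab.} \textbf{25}, 855--900 (1997).

\bibitem[Ray(1963)]{Ray}
D. Ray. Sojourn times of diffusion processes. \emph{Illinois J. Math.} \textbf{7}, 615--630 (1963).

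\bibitem[Revuz and Yor(1999)]{RY}
D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer (1999).

\bibitem[Rogers and Pitman(1981)]{RP}
L. C. G. Rogers and J. W. Pitman. Markov functions. \emph{Ann. Probab.} \textbf{9}, 573--582 (1981).

\bibitem[Schumacher(1985)]{Schumacher}
S. Schumacher. Diffusions with random coefficients. \emph{Contemp. Math.} \textbf{41}, 351--356 (1985).

\bibitem[Shi(1998)]{Shi}
Z. Shi. A local time curiosity in random environment.
\emph{Stochastic Process. Appl.} \textbf{76}, 231--250 (1998).

\bibitem[Singh(2008)]{Singh}
A. Singh. Rates of convergence of a transient diffusion in a spectrally negative L\'evy potential.
\emph{Ann. Probab.} \textbf{36}, 279--318 (2008).

\bibitem[V\'echambre(2016)]{Vech}
G. V\'echambre. Path decomposition of a spectrally negative L\'evy process, and local time of a
diffusion in this environment. arXiv:1605.05084 (2016).

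\bibitem[V\'echambre(2017)]{VechAS}
G. V\'echambre. Almost sure behavior for the local time of a diffusion in a spectrally negative L\'evy
environment. arXiv:1703.08035 (2017).

\end{thebibliography}

\end{document}
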